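# A short proof of Ivanov's Gromov–Hausdorff stability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov proved that a compact Riemannian manifold is Gromov–Hausdorff close to a strictly convex Euclidean region if their boundary distance functions are $C^1$-close. He deduced this from a theorem with $C^0$ and volume hypotheses. We give short proofs of both theorems. The main step bounds the distance between two points by the length of the preimage of one straight segment. The argument also gives a Hölder rate, and it needs a lower volume bound for balls of only one radius.

## 1. Results

Throughout, $M$ is a compact connected smooth Riemannian $n$-manifold with nonempty boundary, not necessarily orientable. Its distance is $d$ and its open balls are $B_r(x)$. We put
$$h(x)=\operatorname{dist}(x,\partial M),\qquad M_t=\{x\in M: h(x)\ge t\}.$$
A convex body is a compact convex set with nonempty interior. We assume $n\ge2$, since for $n=1$ the following two theorems are trivial.

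**Theorem 1** (Ivanov [Iv]). *Let $D\subset\mathbb R^n$ be a convex body whose boundary is smooth and contains no segment. For every $\varepsilon>0$ there is $\delta>0$ with the following property. Suppose that $\partial M=\partial D$ and that, off the diagonal of $\partial D\times\partial D$, the function $d(p,q)$ is $C^1$ and is $\delta$-close to $|p-q|$ in the $C^1$ norm. Then $d_{GH}(M,D)<\varepsilon$.*

**Theorem 2** (Ivanov [Iv]). *Let $D\subset\mathbb R^n$ be a convex body and let $\lambda,\varepsilon>0$. There is $\delta>0$ such that $d_{GH}(M,D)<\varepsilon$ whenever $\partial M=\partial D$ and*

1. *$\bigl|d(p,q)-|p-q|\bigr|<\delta$ for all $p,q\in\partial M$;*
2. *$\operatorname{vol}M_\delta<\operatorname{vol}D+\delta$;*
3. *$\operatorname{vol}B_r(x)\ge\lambda r^n$ whenever $r\ge\delta$ and $B_r(x)\cap\partial M=\emptyset$.*

We prove the following stronger form of Theorem 2 in §2 and deduce Theorem 1 in §3.

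**Theorem 3.** *For every convex body $D\subset\mathbb R^n$ there are constants $c\in(0,1)$ and $C$ with the following property. Let*
$$0<r\le c,\qquad 0<\lambda\le1,\qquad 0<\delta\le c\lambda^2r^{n+2}.$$
*Suppose that*

- **(a)** *there is a continuous map $F:\partial M\to\partial D$ of degree $1$ mod $2$ such that $\bigl|d(p,q)-|F(p)-F(q)|\bigr|\le\delta$ for all $p,q\in\partial M$;*
- **(b)** *$\operatorname{vol}M_\delta\le\operatorname{vol}D+\delta$;*
- **(c)** *$\operatorname{vol}B_r(x)\ge\lambda r^n$ for all $x\in M_{2r}$, for this one radius $r$.*

*Then $d_{GH}(M,D)\le Cr$.*

To obtain Theorem 2, decrease $\lambda$ so that $\lambda\le1$, and take $F=\mathrm{id}$ and $r=(\delta/(c\lambda^2))^{1/(n+2)}$. For small $\delta$ we have $\delta\le r\le c$, so
$$d_{GH}(M,D)\le C(D)\,(\delta/\lambda^2)^{1/(n+2)}.$$

### What is new

To my knowledge, Ivanov's proof is the only earlier proof of Theorems 1 and 2. It constructs a distance-like function for every direction and shows, using an auxiliary map to $\mathbb R^{2n}$ and a projection onto an ellipsoid, that these functions depend almost linearly on the direction. It then proves that the coordinate map is almost injective, by a degree argument on components of preimages followed by a packing argument. Finally it tracks the images of shortest paths along rays.

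We replace all three stages by one application of the coarea formula and the triangle inequality. Our deduction of Theorem 1 is also shorter, since it compares neither the boundary metric tensors nor the exit points of geodesics.

Theorem 3 improves on [Iv] in two ways. First, it gives the rate above. Second, $\lambda$ may depend on $r$, so the bound $\lambda r^n$ in Theorem 2 can be replaced by any fixed positive function $\nu(r)$. The need for the particular form $\lambda r^n$ is the obstacle named in [Iv, §6.3] to replacing the third hypothesis by uniform local contractibility.

### Credit and related work

The coordinate map in §2 comes from Besicovitch's inequality [Be] and is also Ivanov's starting point. The formulation (a) is his, as is the plan of deducing Theorem 1 from Santaló's formula and Croke's inequality.

Slicing by preimages of lines is used in the exact rigidity theorems for integral currents of Basso–Creutz–Soultanis [BCS], Del Nin–Perales [DP] and Jiang [J]. Step 2 below is a quantitative version of the essential injectivity lemma in [DP]. Allen–Perales [AP] prove intrinsic flat stability under a pointwise comparison of metric tensors. The averaging over translations in Step 3 is the familiar one from Steinhaus's theorem on difference sets. We use no result of [Iv], [BCS], [DP], [J] or [AP].

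## 2. Proof of Theorem 3

Constants implied by $O(\cdot)$ and $\gtrsim$ depend only on $D$, and not on $c$. We take $c$ sufficiently small in terms of $D$. Note that $\delta\le r$.

### Step 1. Coordinates

The functions
$$x\mapsto\min_{p\in\partial M}\bigl(d(x,p)+F_i(p)\bigr),\qquad i=1,\dots,n,$$
are $1$-Lipschitz. By (a), they differ from the coordinates $F_i$ of $F$ by at most $\delta$ on $\partial M$. Approximate them within $\delta$ by smooth functions $\varphi_i$ with $|\nabla\varphi_i|\le1$. (Mollify in charts, glue by a partition of unity, and divide by a constant slightly larger than $1$.) The map $\varphi=(\varphi_1,\dots,\varphi_n)$ is $\sqrt n$-Lipschitz, and
$$|\varphi(x)-F(p)|\le\sqrt n\,\bigl(d(x,p)+2\delta\bigr)\qquad(x\in M,\ p\in\partial M).\tag{1}$$

We may assume $0\in\operatorname{int}D$. The gauge $\mu(z)=\inf\{t>0:z\in tD\}$ is Lipschitz and equals $1$ on $\partial D$. With $K=2\sqrt n\operatorname{Lip}\mu$, inequality (1) gives
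$$|\mu(\varphi(x))-1|\le K\,(h(x)+\delta).\tag{2}$$
Put
$$\Omega=(1-2K\delta)\operatorname{int}D,\qquad N=\varphi^{-1}(\Omega).$$
By (2), $N\subset M_\delta$. By (1), the straight-line homotopy from $\varphi|_{\partial M}$ to $F$ misses $\Omega$. Hence $\varphi$ has degree $1$ mod $2$ over every point of $\Omega$. In particular, $\varphi(N)=\Omega$.

We claim that
$$\text{every point of $M$ is within $O(r)$ of $M_{2r}$.}\tag{3}$$
It suffices to consider a point $p\in\partial M$. By (2), the open set $U=\{h>2r\}$ contains $\varphi^{-1}(0)$. So the mod $2$ degree of $\varphi|_U$ is $1$ over the origin, while it is $0$ over distant points. The ray from the origin through $F(p)$ must therefore meet $\varphi(\partial U)$. Thus $\varphi(x)=tF(p)$ for some $t\ge0$ and some $x$ with $h(x)=2r$. By (2), $t=1+O(r)$. If $q\in\partial M$ is nearest to $x$, then (1) gives $|F(q)-F(p)|=O(r)$. By (a), $d(p,x)\le d(p,q)+2r=O(r)$, which proves (3).

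### Step 2. The good set

Let $J=|\det d\varphi|$. By Hadamard's inequality, $J\le1$. Define the Borel sets
$$Y=\{x\in N:\varphi^{-1}(\varphi(x))=\{x\}\},\qquad X=\{x\in Y:J(x)\ge1-r^2\}.$$
Every point of $\Omega\setminus\varphi(Y)$ has at least two preimages, so the area formula gives
$$2\operatorname{vol}\Omega\le\int_NJ+\int_YJ\le\operatorname{vol}M_\delta+\int_YJ.$$
Together with (b), this yields
$$r^2\operatorname{vol}(M_\delta\setminus X)\le\int_{M_\delta}(1-J\mathbf 1_Y)\le2(\operatorname{vol}M_\delta-\operatorname{vol}\Omega)=O(\delta).$$
Therefore
$$\operatorname{vol}(M_\delta\setminus X)=O(c\lambda^2r^n).\tag{4}$$

The singular values $\sigma_i$ of $d\varphi$ satisfy $\sum\sigma_i^2=\sum|\nabla\varphi_i|^2\le n$ and $\sum\sigma_i\ge nJ^{1/n}\ge nJ$. Hence $\sum(\sigma_i-1)^2\le2n(1-J)$, and so
$$|v|\le(1+O(r))\,|d\varphi(v)|\qquad(x\in X,\ v\in T_xM).\tag{5}$$

### Step 3. Lifting a segment

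We show that
$$d(x,y)\le|\varphi(x)-\varphi(y)|+O(r)\qquad\text{for all }x,y\in M.\tag{6}$$
Since $\varphi$ is Lipschitz, (3) allows us to assume $x,y\in M_{2r}$. Then $B_r(x)$ and $B_r(y)$ lie in $M_\delta$. By (c) and (4), each meets $X$ in a set of volume at least $\lambda r^n/2$. On $X$, the map $\varphi$ is injective and $J\ge1/2$. So the sets
$$A_x=\varphi(X\cap B_r(x)),\qquad A_y=\varphi(X\cap B_r(y))$$
have volume at least $\lambda r^n/4$. Their diameters are $O(r)$.

*Choice of direction.* By Fubini's theorem,
$$\int_{\mathbb R^n}\operatorname{vol}\bigl(A_x\cap(A_y-w)\bigr)\,dw=\operatorname{vol}A_x\cdot\operatorname{vol}A_y.$$
The integrand vanishes outside a ball of radius $O(r)$. Hence, for some $w\ne0$, the set $A_x\cap(A_y-w)$ contains a compact set $E$ of volume $\gtrsim\lambda^2r^n$. Let $\pi$ be the orthogonal projection onto $w^\perp$. Since $\operatorname{diam}E=O(r)$,
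$$\mathcal H^{n-1}(\pi(E))\gtrsim\lambda^2r^{n-1}.$$

*Choice of line.* Let $f=\pi\circ\varphi|_N$. The coarea formula and (4) give
$$\int_{w^\perp}\mathcal H^1\bigl(f^{-1}(z)\setminus X\bigr)\,dz=O\bigl(\operatorname{vol}(N\setminus X)\bigr)=O(\lambda^2r^n).$$
By the last two estimates and Sard's theorem, $f$ has a regular value $z\in\pi(E)$ with
$$\mathcal H^1\bigl(f^{-1}(z)\setminus X\bigr)=O(r).\tag{7}$$
Choose $a\in E$ with $\pi(a)=z$, and put $b=a+w$. Then $a=\varphi(x')$ and $b=\varphi(y')$ for some $x'\in X\cap B_r(x)$ and $y'\in X\cap B_r(y)$.

*The lift.* Since $\Omega$ is convex, $\Gamma=\varphi^{-1}([a,b])$ is a compact subset of the $1$-manifold $f^{-1}(z)$. The only preimages of $a$ and $b$ are $x'$ and $y'$, and $d\varphi$ is invertible at both. Thus $\Gamma$ is a compact $1$-manifold with exactly two boundary points, $x'$ and $y'$. It therefore contains an arc joining them.

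The set $\Gamma\cap X$ is mapped injectively into $[a,b]$, so by (5) its length is at most $(1+O(r))|a-b|$. By (7), the rest of $\Gamma$ has length $O(r)$. Since $|a-b|\le\operatorname{diam}D$, we get $d(x',y')\le|a-b|+O(r)$. This proves (6).

### Step 4. The reverse inequality

Let $x,y\in N$. Take a line through $\varphi(x)$ and $\varphi(y)$. The map $F$ is onto, since its degree is nonzero. So this line meets $\partial D$ at points $F(p)$ and $F(q)$, which we label so that $F(p),\varphi(x),\varphi(y),F(q)$ occur in this order. By (a), (6) and (1),
$$\begin{aligned}|F(p)-F(q)|-\delta&\le d(p,x)+d(x,y)+d(y,q)\\&\le|F(p)-\varphi(x)|+d(x,y)+|\varphi(y)-F(q)|+O(r).\end{aligned}$$
Hence $|\varphi(x)-\varphi(y)|\le d(x,y)+O(r)$.

The surjection $\varphi:N\to\Omega$ thus changes distances by $O(r)$. The set $\Omega$ is $O(\delta)$-dense in $D$. The set $N$ is $O(r)$-dense in $M$ by (3), because $X\subset N$ meets $B_r(x)$ for every $x\in M_{2r}$. Therefore $d_{GH}(M,D)=O(r)$. ∎

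## 3. Proof of Theorem 1

Let $\Sigma=\partial M=\partial D$, and let $g$ be the metric tensor of $M$. The *momentum* of a unit-speed $C^1$ curve $\gamma$ starting at $p\in\Sigma$ is the covector $g(\dot\gamma(0),\cdot)|_{T_p\Sigma}$. It determines $\dot\gamma(0)$. Its $g$-norm is at most $1$, and is less than $1$ exactly when $\dot\gamma(0)$ is transverse to $\Sigma$.

We use three classical facts, all of which are also used in [Iv].

- **Regularity** [ABB]. Unit-speed shortest paths in $M$ are $C^1$. In the interior of $M$ they are geodesics.

- **Santaló's formula** [S, §§19.4–19.5]. Let $V\subset T^*\Sigma$ be an open set of covectors of $g$-norm less than $1$. Follow the geodesic with momentum $\xi\in V$ until it first returns to $\Sigma$, and let $\ell_M(\xi)$ be its length. The velocity vectors of these geodesics form a set of Liouville measure $\int_V\ell_M\,dp\,d\xi$. Here $dp\,d\xi$ is the canonical measure on $T^*\Sigma$. It is the usual measure $\cos\theta\,dv\,d\mathrm{area}$ written in terms of momenta, and it does not depend on $g$.

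- **Croke's inequality** [Cr, Theorem 11]. Let $W$ be a compact Riemannian $n$-manifold with boundary in which every geodesic reaches the boundary and is minimizing until it does. Then $\operatorname{area}\partial W\ge c_n(\operatorname{vol}W)^{(n-1)/n}$, where $c_n>0$ depends only on $n$.

### Step 1. Momenta of shortest paths

For distinct $p,q\in\Sigma$, define covectors in $T_p^*\Sigma$ by
$$\xi_M(p,q)=-\partial_p\,d(p,q),\qquad \xi_D(p,q)=-\partial_p\,|p-q|.$$
Write $|\xi|$ for the Euclidean norm on $T^*\Sigma$. By hypothesis, $\xi_M$ is continuous and $|\xi_M-\xi_D|\le\delta$. We may assume $\delta<1$.

Every shortest path $\gamma$ from $p$ to $q$ has momentum $\xi_M(p,q)$. This is the first variation formula. Indeed, for a curve $\alpha$ in $\Sigma$ with initial velocity $u\in T_p\Sigma$, we have $d(\alpha(t),q)-d(p,q)\le d(\alpha(t),\gamma(t))-t$. Dividing by $t$ and letting $t\downarrow0$ gives $-\xi_M(p,q)(u)\le|u-\dot\gamma(0)|_g-1$. Equality holds at $u=0$, so the two sides have the same differential there.

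The covector $\xi_D(p,q)$ is the tangential component of $(q-p)/|q-p|$. By strict convexity, $\xi_D(p,\cdot)$ is a homeomorphism from $\Sigma\setminus\{p\}$ onto the open unit ball of $T_p^*\Sigma$. Denote its inverse by $Q$. Put $\ell(\xi)=|p-Q(\xi)|$ for $|\xi|<1$, and $\ell(\xi)=0$ otherwise.

Since $\Sigma$ contains no segment, $\ell$ is continuous on $T^*\Sigma$. It has compact support, so
$$\rho:=\delta+\sup\bigl\{|\ell(\xi)-\ell(\xi')|:\ p\in\Sigma,\ \xi,\xi'\in T_p^*\Sigma,\ |\xi-\xi'|\le2\delta\bigr\}$$
tends to $0$ with $\delta$. It depends only on $D$ and $\delta$. From $d(p,q)\le\ell(\xi_D(p,q))+\delta$ we get
$$d(p,q)\le\ell(\xi)+\rho\qquad\text{whenever }|\xi-\xi_M(p,q)|\le\delta.\tag{8}$$

Call a covector *steep* if $|\xi|<1-\delta$. A *chord* is a nonconstant shortest path in $M$ that meets $\Sigma$ exactly at its two endpoints.

**(i)** *A chord longer than $\rho$ has steep momentum.*

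Otherwise (8) would apply to some $\xi$ with $|\xi|\ge1$ and bound the length by $\rho$.

**(ii)** *Every steep $\xi\in T_p^*\Sigma$ is the momentum of a chord that is transverse to $\Sigma$ at $p$ and has length at most $\ell(\xi)+\rho$.*

The continuous map $\zeta\mapsto\xi+\zeta-\xi_M(p,Q(\zeta))$ sends the closed $\delta$-ball about $\xi$ into itself. By Brouwer's fixed point theorem, $\xi=\xi_M(p,q)$ for some $q$. So $\xi$ is the momentum of a shortest path from $p$ to $q$. In particular, all steep covectors have $g$-norm at most $1$. As they form an open set, their $g$-norms are in fact less than $1$. The path is therefore transverse at $p$. Its part up to the first return to $\Sigma$ is a chord, and (8) bounds its length.

### Step 2. Every unit vector at a point $x\in M_\rho$ is tangent to a chord

Let $Z$ be the set of unit vectors at $x$ that are tangent to chords. Chords through $x$ have length at least $2\rho$. By (i) and (ii), a vector $v$ lies in $Z$ if and only if the geodesic with initial velocity $v$ reaches $\Sigma$ and, reversed at its first point on $\Sigma$, has steep momentum.

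Such a geodesic meets $\Sigma$ transversally, so $Z$ is open. A shortest path from $x$ to $\Sigma$ arrives orthogonally, with zero momentum, so $Z$ is nonempty. The set $Z$ is also closed. Indeed, if $v_k\in Z$ and $v_k\to v$, a subsequence of the corresponding chords converges to a shortest path that has endpoints on $\Sigma$ and is tangent to $v$ at $x$. This path contains a chord through $x$. Since the unit sphere is connected, $Z$ is the whole sphere.

### Step 3. The hypotheses of Theorem 3

Let $\omega$ be the area of the unit sphere in $\mathbb R^n$. By Step 2 and (i), every unit vector over $M_\rho$ is a velocity vector of a chord with steep momentum. Apply Santaló's formula in $M$, then (ii), and then Santaló's formula in $D$:
$$\omega\operatorname{vol}M_\rho\le\int_{|\xi|<1-\delta}\ell_M\,dp\,d\xi\le\int_{|\xi|<1}(\ell+\rho)\,dp\,d\xi=\omega\operatorname{vol}D+O(\rho).$$
So (a) and (b) hold with $F=\mathrm{id}$ and with $\delta$ replaced by $\delta'=C_1\rho$, where $C_1\ge1$ depends only on $D$.

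Now let $r\ge\rho$ and $x\in M_{2r}$, so that $B_r(x)\subset M_\rho$. By Step 2, every geodesic in $B_r(x)$ is part of a chord. Hence, for $t<r$, the closed ball of radius $t$ about $x$ has smooth boundary and satisfies the hypothesis of Croke's inequality. Its volume $m(t)$ obeys $m'\ge c_nm^{(n-1)/n}$. Integration gives (c) with $\lambda=\min\{1,(c_n/n)^n\}$.

Finally, take $r=(\delta'/(c\lambda^2))^{1/(n+2)}$. For small $\delta$ we have $\rho\le r\le c$, and Theorem 3 gives
$$d_{GH}(M,D)=O\bigl(\rho^{1/(n+2)}\bigr).$$
The right-hand side tends to $0$ with $\delta$. ∎

For example, if $D$ is the unit ball, then $\ell(\xi)=2\sqrt{1-|\xi|^2}$ for $|\xi|<1$. So $\rho=O(\sqrt\delta)$ and $d_{GH}(M,D)=O(\delta^{1/(2n+4)})$.
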